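\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsfonts,amssymb,amsmath,amsthm,cite}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\begin{document}
\title{Exact Sequential Simulation of Statistical Experiments\\ at Wald's Information Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A statistician samples from an unknown member $P_\theta$ of a known family, stops when she chooses, and must output a random variable whose law is exactly $Q_\theta$, whatever $\theta$ is. Every sequential test or estimator is a procedure of this kind. We study the least expected sample size. For finitely many hypotheses and an arbitrary target, one procedure is optimal under all hypotheses at once, up to an additive constant that depends only on the source. For two hypotheses, its cost is within a constant of Wald's lower bound. Producing $n$ independent outputs costs $nr(\theta)$ samples to first order, where $r(\theta)=\sup_{\theta'}D(Q_\theta\|Q_{\theta'})/D(P_\theta\|P_{\theta'})$. The second-order term is bounded if a single alternative attains the supremum. In general it is $\kappa\sqrt n+o(\sqrt n)$, where $\kappa$ is an optimal transport cost between two Gaussian laws. We then show that the rate $r(\theta)$ is also attained, still with no error in the output law, for smooth parametric families on finite alphabets. In particular, this determines the amortized cost of smooth Bernoulli factories on compact intervals.
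\end{abstract}

\section{Introduction}
Testing between two distributions with a fixed number of samples involves a compromise. The two error exponents lie on a curve described by the R\'enyi divergences, and raising one lowers the other. The compromise disappears when only the \emph{expected} number of samples is limited. The sequential probability ratio test then drives both exponents to the relative entropies~\cite{Wald,WW}. Li and Tan~\cite{LT} sharpened this statement. They showed that the logarithms of the error probabilities differ from their first-order values only by constants, and they computed the constants. For this one decision problem, then, two relative entropies describe what the data are worth up to a bounded number of samples.

Is this a feature of binary testing, or a law of sequential sampling in general? The question can be posed for all decision problems at once in the language of Blackwell~\cite{Blackwell}. An \emph{experiment} is a family of distributions indexed by the unknown parameter $\theta$. Any procedure turns samples from a source experiment $(P_\theta)$ into an output experiment $(Q_\theta)$, and its risk under every loss on the output is determined by $(Q_\theta)$. For a test, $(Q_\theta)$ is the matrix of decision probabilities. To know what can be done with a given expected sample size is therefore to know the cost of producing each experiment $(Q_\theta)$ \emph{exactly}. Exactness matters here, because an error that is small in total variation can destroy every error exponent.

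One obstruction has been known since Wald~\cite{Wald}. The sample size $T$ must satisfy
\begin{equation}\label{eq:wald}
\E_\theta[T]\,D(P_\theta\|P_{\theta'})\ge D(Q_\theta\|Q_{\theta'})\qquad\text{for all }\theta,\theta'.
\end{equation}
With a fixed sample size there are infinitely many further obstructions, even for two hypotheses and in the limit of many outputs~\cite{MPST,FFHT}. We show that, with a random sample size, \eqref{eq:wald} is the only obstruction in that limit.

\subsection{Main Contributions}
Our first result concerns finitely many hypotheses and a completely arbitrary target. There is no tradeoff between the expected sample sizes under the different hypotheses, apart from an additive constant that does not depend on the target. This is an approximate Wald--Wolfowitz theorem for every decision problem. With two hypotheses, \eqref{eq:wald} is tight up to such a constant. With more, we find the cost up to a term of the order of its square root.

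Our second result gives the first- and second-order terms of the cost of $n$ independent outputs. Our third result shows that \eqref{eq:wald} is asymptotically tight for a continuum of parameters, where the output law must be exact at uncountably many points. It follows that any sequential procedure designed for one experiment can be run on another, with identical operating characteristics, at an exchange rate given by a ratio of relative entropies.

\subsection{Related Works}
In sequential testing, Lorden~\cite{Lorden77} constructed nearly optimal tests for finitely many hypotheses. Dragalin, Tartakovsky and Veeravalli~\cite{DTV} found a square-root term in the expected sample size when the nearest alternatives are tied. Recent work treats composite hypotheses~\cite{PLT}, second-order optimality in multiple testing~\cite{LS}, and first-order optimal rates for general tests~\cite{DS}. These results concern one kind of target, a decision with small error probabilities.

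For fixed sample sizes, Mu, Pomatto, Strack and Tamuz~\cite{MPST} proved that the exact conversion rate between two bounded binary experiments is the worst ratio of their R\'enyi divergences over all orders. For more hypotheses, the conditions of Farooq, Fritz, Haapasalo and Tomamichel~\cite{FFHT} involve multivariate R\'enyi divergences. Our theorems are the sequential counterpart of these results. Greenshtein~\cite{Green} extended Blackwell's order to sequential experiments, and Greenshtein and Torgersen~\cite{GT} related it to the expected number of observations. The closest precedent for Theorem~\ref{thm:one}(b) is due to Morris and Strack~\cite{MS}. For two hypotheses and a Brownian source, they use Skorokhod embedding to reach any law of the posterior at the log-likelihood ratio cost. Costs that are linear in the relative entropies are characterized axiomatically in~\cite{PST}.

When source and target are coins, the problem is that of a \emph{Bernoulli factory}. Keane and O'Brien~\cite{KO} settled existence. Nacu and Peres~\cite{NP} and Holtz, Nazarov and Peres~\cite{HNP} related the tail of the running time to smoothness. The optimal expected running time is known up to constant factors for linear functions~\cite{Huber}, and in order of magnitude for certain power series as the bias tends to zero~\cite{Mendo}. We are not aware of an earlier determination of the amortized cost. Our proof borrows the idea of successive approximation from below from~\cite{KO,NP,HNP}, and the local Gaussian randomization from Le Cam~\cite{LeCam}.

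\section{Problem Setup}
Let $\bP=(P_\theta)_{\theta\in\Theta}$ and $\bQ=(Q_\theta)_{\theta\in\Theta}$ be families of probability measures on standard Borel spaces $\mathcal X$ and $\mathcal Y$. We call them the \emph{source} and the \emph{target}. Under $\PP_\theta$, the samples $X_1,X_2,\ldots$ are i.i.d.\ with law $P_\theta$, and $U$ is an independent uniform seed that provides free randomness. Let $\mathcal F_t=\sigma(U,X_1,\ldots,X_t)$ for $t\ge0$. A \emph{rule} is a pair $(T,Y)$, where $T$ is a stopping time and $Y$ is an $\mathcal F_T$-measurable output defined on $\{T<\infty\}$. Logarithms are natural and $x^+=\max\{x,0\}$.

\begin{definition}
A rule is a \emph{simulator} of $\bQ$ if, under every $\PP_\theta$, we have $T<\infty$ almost surely and $Y\sim Q_\theta$. The \emph{cost} $N_\theta(\bQ)$ is the infimum of $\E_\theta[T]$ over all simulators of $\bQ$.
\end{definition}

The infimum is taken separately for each $\theta$, so it is not clear in advance that one simulator can approach all the costs. We write $\bQ^n=(Q_\theta^{\otimes n})_{\theta\in\Theta}$ and
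\begin{equation}\label{eq:r}
r(\theta)=\sup_{\theta'\in\Theta\setminus\{\theta\}}\frac{D(Q_\theta\|Q_{\theta'})}{D(P_\theta\|P_{\theta'})}.
\end{equation}
We work in two settings.

\begin{assumption}[Finitely many hypotheses]\label{as:fin}
$\Theta=\{1,\ldots,k\}$ with $k\ge2$. The $P_i$ are distinct and mutually absolutely continuous, and $\log\frac{dP_i}{dP_j}$ has a finite second moment under $P_i$. The $Q_i$ are mutually absolutely continuous.
\end{assumption}
The last condition is necessary for a simulator to exist. In this setting we write
\[
D_{ij}=D(P_i\|P_j),\qquad S_t^{ij}=\sum_{l=1}^t\log\frac{dP_i}{dP_j}(X_l),\qquad L^{ij}=\log\frac{dQ_i}{dQ_j}.
\]

\begin{assumption}[Smooth families]\label{as:smooth}
$\mathcal X$ and $\mathcal Y$ are finite, and $\Theta\subset\mathbb R^d$ is compact and convex with nonempty interior. The probabilities $P_\theta(x)$ and $Q_\theta(y)$ are positive and smooth on a neighborhood of $\Theta$. On $\Theta$, the map $\theta\mapsto P_\theta$ is one-to-one and its Fisher information matrix $I_P(\theta)$ is positive definite.
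\end{assumption}
In this setting, let $I_Q(\theta)$ be the Fisher information matrix of the target. Let $\bar r(\theta)$ be the larger of $r(\theta)$ and the top eigenvalue of $I_P(\theta)^{-1}I_Q(\theta)$. Letting $\theta'\to\theta$ in \eqref{eq:r} shows that $\bar r=r$ in the interior of $\Theta$, and on all of $\Theta$ when $d=1$.

\section{Main Results}
The first theorem is non-asymptotic. Define
\[
\Gamma_i(\bQ)=\int\max_{j\ne i}\frac{(L^{ij})^+}{D_{ij}}\,dQ_i .
\]

\begin{thm}\label{thm:one}
Under Assumption~\ref{as:fin}, there is a constant $K$, depending only on the source, such that the following statements hold for every target $\bQ$.
\begin{itemize}
\item[(a)] Some simulator satisfies $\E_i[T]\le N_i(\bQ)+K$ for all $i$ simultaneously.
\item[(b)] If $k=2$ and $j\ne i$, then
\[
\frac{D(Q_i\|Q_j)}{D(P_i\|P_j)}\le N_i(\bQ)\le\frac{D(Q_i\|Q_j)}{D(P_i\|P_j)}+K.
\]
\item[(c)] For every $k$, $N_i(\bQ)$ is finite if and only if $\Gamma_i(\bQ)$ is finite, and then
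\[
|N_i(\bQ)-\Gamma_i(\bQ)|\le K\big(1+\sqrt{\Gamma_i(\bQ)}\big).
\]
\end{itemize}
\end{thm}
The proof, in Section~\ref{sec:one}, merges $k$ rules, each efficient under one hypothesis, into a single simulator.

For the second theorem, suppose that $\int(L^{ij})^2dQ_i<\infty$ for all $i,j$. Fix $i$. Put $r_{ij}=D(Q_i\|Q_j)/D_{ij}$, and let $J_i$ be the set of $j\ne i$ with $r_{ij}=r(i)$. Let $G$ and $G'$ be centered Gaussian vectors indexed by $J_i$. The covariance of $G$ is that of $(L^{ij}/D_{ij})_{j\in J_i}$ under $Q_i$. The covariance of $G'$ is $r(i)$ times that of $(S_1^{ij}/D_{ij})_{j\in J_i}$ under $\PP_i$. Define
\[
\kappa_i=\min_{\text{couplings of }G,G'}\E\Big[\max_{j\in J_i}(G_j-G'_j)\Big].
\]

\begin{thm}\label{thm:two}
Under Assumption~\ref{as:fin} and the moment condition above,
\[
N_i(\bQ^n)=nr(i)+\kappa_i\sqrt n+o(\sqrt n).
\]
If $J_i$ has a single element, then $N_i(\bQ^n)=nr(i)+O(1)$.
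\end{thm}
This is proved in Section~\ref{sec:two}. By Theorem~\ref{thm:one}(a), one sequence of simulators attains these expansions for all $i$. The third theorem, proved in Section~\ref{sec:three}, treats a continuum of hypotheses.

\begin{thm}\label{thm:three}
Under Assumption~\ref{as:smooth}, every simulator of $\bQ^n$ has $\E_\theta[T]\ge nr(\theta)$ for all $\theta$. Conversely, there are simulators of $\bQ^n$ whose sample sizes $T_n$ satisfy
\[
\limsup_{n\to\infty}\ \sup_{\theta\in\Theta}\Big(\frac{\E_\theta[T_n]}{n}-\bar r(\theta)\Big)\le0.
\]
In particular, $N_\theta(\bQ^n)/n\to r(\theta)$ at every interior point, and at every point if $d=1$.
\end{thm}

These theorems allow any sequential procedure to be moved from one experiment to another.

\begin{corollary}\label{cor:transfer}
Let $(T',Y')$ be any rule that samples from $\bQ$ and stops almost surely under every $\theta$. There is a rule that samples from $\bP$, whose output has the same law as $Y'$ under every $\theta$, and whose sample size $T$ satisfies, for all $\theta$,
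\[
\E_\theta[T]\le\begin{cases}
r(\theta)\E_\theta[T']+K&\text{in the setting of Theorem~\ref{thm:two} with $k=2$},\\
r(\theta)\E_\theta[T']+K\big(1+\sqrt{\E_\theta[T']}\big)&\text{in the setting of Theorem~\ref{thm:two}},\\
(\bar r(\theta)+\gamma)\E_\theta[T']+K_\gamma&\text{in the setting of Theorem~\ref{thm:three}, for any $\gamma>0$}.
\end{cases}
\]
The constants do not depend on $(T',Y')$, and no factor smaller than $r(\theta)$ is possible.
\end{corollary}
\begin{proof}
In the first two cases, apply Theorem~\ref{thm:one} to the target formed by the seed and the samples of the given rule up to time $T'$. Its log-likelihood ratios are stopped random walks. By Wald's identities, its relative entropies are $D(Q_i\|Q_j)\E_i[T']$, and its $\Gamma_i$ is at most $r(i)\E_i[T']+K\sqrt{\E_i[T']}$.

In the third case, fix $n$ with $\E_\theta[T_n]\le n(\bar r(\theta)+\gamma)$ for all $\theta$. Feed the rule with the outputs of independent copies of that simulator. It uses $\lceil T'/n\rceil$ copies, and Wald's identity gives the bound. For the last claim, take $T'=n$, let $Y'$ be the whole sample, and use \eqref{eq:wald}.
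\end{proof}

\begin{remark}
For a target with two outcomes, Theorem~\ref{thm:one}(b) gives the bounded backoff of~\cite{LT}, uniformly over all pairs of error probabilities and with no non-arithmetic assumption. It does not give the value of their constant. Corollary~\ref{cor:transfer} shows that the phenomenon is general. Two binary experiments with the same two relative entropies are interchangeable, in every decision problem, at the price of $O(1)$ samples.
\end{remark}

\begin{remark}
We have $\kappa_i\ge0$, with equality if and only if the vectors of differences $(G_j-G_l)_{j,l\in J_i}$ and $(G'_j-G'_l)_{j,l\in J_i}$ have the same covariance. If $J_i=\{j,l\}$, then
\[
\kappa_i=\frac{\big|\sqrt{\mathrm{Var}(G_j-G_l)}-\sqrt{\mathrm{Var}(G'_j-G'_l)}\big|}{\sqrt{2\pi}}.
\]
Thus the fluctuations of source and target can cancel. A similar effect occurs in approximate fixed-length conversion of distributions~\cite{KH}.
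\end{remark}

\subsection{Examples}
\begin{example}[Two coins]
Let the source be a coin of bias $(1\pm a)/2$ and the target a coin of bias $(1\pm b)/2$, where $0<b<a<1$. Randomization cannot increase the largest likelihood ratio. A fixed-length simulator of $\bQ^n$ therefore needs at least $n\,\mathrm{artanh}(b)/\mathrm{artanh}(a)$ samples. By Theorem~\ref{thm:one}, a sequential one needs only
\[
\frac ba\cdot\frac{n\,\mathrm{artanh}(b)}{\mathrm{artanh}(a)}+O(1).
\]
The ratio between the two is unbounded as $b\to0$.
\end{example}

\begin{example}[Three Gaussians]
Let all distributions be Gaussian in the plane with identity covariance. The source means form an equilateral triangle of side $1$. The second and third target means are at distance $1$ from the first and at distance $b\in(1,2]$ from each other. Theorem~\ref{thm:two} gives
\[
N_1(\bQ^n)=n+(b-1)\sqrt{2n/\pi}+o(\sqrt n),\qquad N_2(\bQ^n)=b^2n+O(1).
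\]
\end{example}

\begin{example}[The linear Bernoulli factory]
Let the source be a coin of unknown bias $p\in[a,b]$ and the target a coin of bias $Cp$, where $0<a<b$, $C>1$ and $Cb=1-\eps<1$. For the binary relative entropy $d(\cdot\|\cdot)$,
\[
d(p\|q)=\int_p^q\frac{x-p}{x(1-x)}\,dx,\qquad d(Cp\|Cq)=\int_p^q\frac{x-p}{x(1-x)}\cdot\frac{C(1-x)}{1-Cx}\,dx .
\]
The last factor increases with $x$, so the supremum in \eqref{eq:r} is at the right endpoint. The optimal amortized cost per flip is
\[
r(p)=\frac{d(Cp\|Cb)}{d(p\|b)}\quad(p<b),\qquad r(b)=\frac{C-1+\eps}{\eps}.
\]
For comparison, Huber's algorithm for a single flip~\cite{Huber} has expected cost at most $9.5\,C/\eps$.
\end{example}

\section{Proof of Theorem~\ref{thm:one}}\label{sec:one}
In this section $K$ denotes constants that depend only on $\bP$ and may change from line to line.

\subsection{Auxiliary Tools}
We use three standard facts; see~\cite{Siegmund} for the first two. First, every rule satisfies
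\begin{equation}\label{eq:com}
\PP_j(T<\infty,\,Y\in B)=\E_i\big[e^{-S_T^{ij}};\,T<\infty,\,Y\in B\big].
\end{equation}
Second, let $M_t$ be a random walk with centered increments of variance $v$, and let $\E[T]<\infty$. Wald's identities state that $\E[M_T]=0$ and $\E[M_T^2]=v\E[T]$. Third, consider a walk whose increments $Z$ have positive mean. By Lorden's inequality~\cite{Lorden70}, it reaches a level $x\ge0$ in expected time at most $x/\E[Z]+\E[Z^2]/\E[Z]^2$.

Let $\beta=\max_{i\ne j}\int\sqrt{dP_i\,dP_j}\in(0,1)$. Markov's inequality gives
\begin{equation}\label{eq:chern}
\PP_i(S_t^{ij}\le x)\le e^{x/2}\beta^t.
\end{equation}

\begin{lemma}\label{lem:pass}
For a real vector $\ell=(\ell_j)_{j\ne i}$, let $\tau(\ell)=\inf\{t\ge0:S_t^{ij}\ge\ell_j\text{ for all }j\ne i\}$ and $m=\max_j\ell_j^+/D_{ij}$. Then $\E_i[\tau(\ell)]\le m+K(1+\sqrt m)$.
\end{lemma}
\begin{proof}
By \eqref{eq:chern}, $\PP_i(\tau(\ell)>t)\le\min\{1,ke^{Km}\beta^t\}$. Summing over $t$ gives the crude bound $\E_i[\tau(\ell)]\le K(1+m)$. At time $\lceil m\rceil$, the largest remaining deficit $\max_j(\ell_j-S^{ij}_{\lceil m\rceil})^+$ has mean at most $K\sqrt{\lceil m\rceil}$. Apply the crude bound from that time on.
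\end{proof}

Call $(T,Y)$ an \emph{$i$-rule} if
\[
\PP_i(T<\infty,\,Y\in\cdot\,)=Q_i,\qquad\PP_j(T<\infty,\,Y\in\cdot\,)\le Q_j\quad(j\ne i).
\]
Every simulator is an $i$-rule. By \eqref{eq:com}, so is every rule that stops and outputs $Y\sim Q_i$ under $\PP_i$, and satisfies
\begin{equation}\label{eq:dom}
S_T^{ij}\ge L^{ij}(Y)\qquad\text{for all }j\ne i.
\end{equation}
The \emph{basic $i$-rule} draws $Y\sim Q_i$ from the seed and then samples until \eqref{eq:dom} holds.

\subsection{Upper Bound on the Sample Size}
The main step is the following lemma.

\begin{lemma}\label{lem:merge}
For each $i$, let $(T_i,Y_i)$ be an $i$-rule. Then there is a simulator of $\bQ$ with $\E_i[T]\le\E_i[T_i]+K$ for all $i$.
\end{lemma}
\begin{proof}
We cut rule $i$ into pieces that end quickly when hypothesis $i$ is false, and use the pieces as proposals in a rejection sampler.

\emph{Step 1: Labels.} Fix $i$. A time $s\ge0$ is a \emph{break} of a sample path if $S_s^{ij}\le0$ for some $j\ne i$. In particular, $0$ is a break. A \emph{label} is a tuple $\lambda=(i,s,u,x^s)$ such that $s$ is a break of $x^s$, and rule $i$ with seed $u$ does not stop on $x^s$ before time $s$. Let $\nu_i$ be the sum over $s$ of the $\PP_i$-laws of $(i,s,U,X^s)$, each restricted to the event that this tuple is a label. Put $z(\lambda)=\max_{j\ne i}(S_s^{ij})^+$, evaluated on $x^s$. By \eqref{eq:chern} and the Cauchy--Schwarz inequality,
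\begin{equation}\label{eq:mass}
\int(1+z)\,d\nu_i\le\sum_{s\ge0}K(1+s)\sqrt{k\beta^s}\le K.
\end{equation}

\emph{Step 2: Trials.} A \emph{trial} with label $\lambda$ has two phases. In the first, take
\[
g=\Big\lceil\frac{z(\lambda)+\log(4k)}{\log(1/\beta)}\Big\rceil
\]
fresh samples. The trial fails unless, on these samples, $S_g^{ij}>0$ for all $j\ne i$. Let $p_j(\lambda)$ be the probability of passing this phase under $\PP_j$. By \eqref{eq:chern},
\begin{equation}\label{eq:gate}
p_i(\lambda)\ge\frac34,\qquad\frac{p_j(\lambda)}{p_i(\lambda)}\le\frac{e^{-z(\lambda)}}{2k}\quad(j\ne i).
\end{equation}
In the second phase, append further fresh samples to $x^s$ and continue rule $i$ with seed $u$. If the rule stops strictly before the next break, the trial returns its output. Otherwise the trial fails when that break is reached.

Define
\[
A^i_j(B)=\int\PP_j(\text{trial $\lambda$ returns a value in }B)\,\frac{\nu_i(d\lambda)}{p_i(\lambda)}.
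\]
A path on which rule $i$ stops has exactly one last break $s\le T_i$. Decomposing according to this break gives $A_i^i=Q_i$. For $j\ne i$, \eqref{eq:gate} gives $p_j/p_i\le e^{-S_s^{ij}}/(2k)$. The factor $e^{-S_s^{ij}}$ changes the law of the prefix $x^s$ from $P_i^{\otimes s}$ to $P_j^{\otimes s}$. The same decomposition under $\PP_j$ therefore gives
\[
A_j^i\le\frac1{2k}\PP_j(T_i<\infty,\,Y_i\in\cdot\,)\le\frac{Q_j}{2k}.
\]

\emph{Step 3: Exactness.} For $j\ne i$, choose a density $h_{ji}=dA_j^i/dQ_j$ with values in $[0,1/(2k)]$. For each $y$, consider the linear system
\begin{equation}\label{eq:system}
m_j(y)=1-\sum_{i\ne j}h_{ji}(y)m_i(y),\qquad j=1,\ldots,k.
\end{equation}
Its right side is a contraction of $[0,1]^k$ into itself in the maximum norm. It thus has a solution in $[0,1]^k$, which is measurable in $y$.

Let $Z=\sum_i\int d\nu_i/p_i$, which is finite by \eqref{eq:mass}. The simulator performs independent rounds. In each round it uses the seed to draw a label from $Z^{-1}\sum_i\nu_i/p_i$, and it runs the trial. If a trial of type $i$ returns $y$, the simulator outputs $y$ with probability $m_i(y)$. In all other cases it begins a new round. By \eqref{eq:system}, the output measure of one round under $\PP_j$ is
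\[
\frac1Z\sum_im_iA_j^i=\frac{Q_j}{Z}.
\]
Hence the final output has law $Q_j$, and the expected number of rounds is $Z$.

\emph{Step 4: Cost.} By Wald's identity,
\[
\E_j[T]=\sum_i\int\E_j[\text{length of trial }\lambda]\,\frac{\nu_i(d\lambda)}{p_i(\lambda)}.
\]
The first phases contribute at most $K$, by \eqref{eq:mass} and \eqref{eq:gate}. The second phases with $i=j$ contribute exactly $\E_j[T_j]$, because the $t$-th sample of rule $j$ belongs to the piece that starts at the last break before $t$.

In a second phase with $i\ne j$, the $(l+1)$-th sample, for $l\ge1$, is drawn only if $S^{ij}_{s+l}>0$. By \eqref{eq:chern} this has $\PP_j$-probability at most $e^{z/2}\beta^l$. These phases therefore contribute at most
\[
\sum_{i\ne j}\int\frac{p_j}{p_i}\,\frac{e^{z/2}}{1-\beta}\,d\nu_i\le K.\qedhere
\]
\end{proof}

Applying the lemma to the basic rules shows that simulators exist. Part (a) follows by applying it to simulators with $\E_i[T_i]\le N_i(\bQ)+1$. Using the basic rules for the other hypotheses, we also obtain
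\begin{equation}\label{eq:irule}
N_i(\bQ)\le\E_i[T_i]+K\qquad\text{for every $i$-rule }(T_i,Y_i).
\end{equation}
For the basic $i$-rule, Lemma~\ref{lem:pass} and Jensen's inequality give $\E_i[T_i]\le\Gamma_i+K(1+\sqrt{\Gamma_i})$. This is the upper bound in (c). Since $(-x)^+\le e^{-x}$ and $\int e^{-L^{ij}}dQ_i=1$,
\begin{equation}\label{eq:plus}
\int(L^{ij})^+dQ_i\le D(Q_i\|Q_j)+1.
\end{equation}
For $k=2$, Lorden's inequality and \eqref{eq:plus} give the upper bound in (b).

\subsection{Lower Bound on the Sample Size}
Consider a simulator with $\E_i[T]<\infty$. By \eqref{eq:com},
\[
\E_i\big[e^{L^{ij}(Y)-S_T^{ij}}\big]=\E_j\big[e^{L^{ij}(Y)}\big]=1.
\]
Jensen's inequality and Wald's identity give $D(Q_i\|Q_j)\le D_{ij}\E_i[T]$. This is \eqref{eq:wald}, and it completes (b).

Next put $M_t^j=S_t^{ij}/D_{ij}-t$ and $E_j=(L^{ij}(Y)-S_T^{ij})^+/D_{ij}$. Since $x^+\le e^x$,
\begin{equation}\label{eq:path}
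\frac{L^{ij}(Y)}{D_{ij}}\le T+M_T^j+E_j,\qquad\E_i[E_j]\le K,\qquad\E_i|M_T^j|\le K\sqrt{\E_i[T]}.
\end{equation}
Taking positive parts and the maximum over $j$ yields $\Gamma_i\le\E_i[T]+K(1+\sqrt{\E_i[T]})$. This implies the lower bound in (c).

\section{Proof of Theorem~\ref{thm:two}}\label{sec:two}
Fix $i$ and write $r=r(i)$, $J=J_i$ and $\kappa=\kappa_i$. If $r=0$, all the $Q_j$ coincide and the claim is trivial, so let $r>0$. Now $L^{ij}$ denotes the log-likelihood ratio of $\bQ^n$, and constants may depend on $\bQ$. Put
\[
\Delta^j=L^{ij}(Y)/D_{ij}-nr_{ij}.
\]
Under $Q_i^{\otimes n}$ this variable is centered with variance $O(n)$. We shall use the inequality
\begin{equation}\label{eq:quad}
(w-x)^+\le w^2/(4x)\qquad(x>0).
\end{equation}

Let $t_n=nr+o(n)$ be deterministic. The vectors $(\Delta^j/\sqrt n)_{j\in J}$ and $(M^j_{t_n}/\sqrt n)_{j\in J}$ converge in law to $G$ and $G'$. Their second moments are bounded, so they also converge in the Wasserstein distance of order one. Since the maximum is a Lipschitz function,
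\begin{equation}\label{eq:ot}
\min_{\text{couplings}}\E\Big[\max_{j\in J}(\Delta^j-M_{t_n}^j)\Big]=\kappa\sqrt n+o(\sqrt n).
\end{equation}

\subsection{Upper Bound on the Sample Size}
By \eqref{eq:irule}, it suffices to construct rules satisfying \eqref{eq:dom}.

Suppose first that $J=\{l\}$. Draw $Y\sim Q_i^{\otimes n}$ and sample until the first time $\sigma$ with $S^{il}_\sigma\ge L^{il}(Y)$. Lorden's inequality and \eqref{eq:plus} give $\E_i[\sigma]\le nr+O(1)$. For $j\ne l$,
\[
\frac{L^{ij}(Y)-S_\sigma^{ij}}{D_{ij}}\le-n(r-r_{ij})+(\Delta^j-\Delta^l)+(M_\sigma^l-M_\sigma^j).
\]
The last two terms have second moments $O(n)$. By \eqref{eq:quad}, the positive part of the left side has mean $O(1)$. By Lemma~\ref{lem:pass} and the strong Markov property, \eqref{eq:dom} holds after $O(1)$ further samples on average. Together with \eqref{eq:wald}, this proves $N_i(\bQ^n)=nr+O(1)$.

For general $J$, first take $t_n=\lfloor nr-n^{2/3}\rfloor$ samples. Then draw $Y$ given these samples so that, under $\PP_i$, it has law $Q_i^{\otimes n}$ and realizes an optimal coupling in \eqref{eq:ot}. Continue sampling until \eqref{eq:dom} holds. The normalized deficits at time $t_n$ are $nr_{ij}-t_n+W_j$, where $W_j=\Delta^j-M_{t_n}^j$ has second moment $O(n)$. Let $m$ be the largest of their positive parts.

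By \eqref{eq:quad}, the indices $j\notin J$ contribute $O(1)$ to $\E_i[m]$. For $W=\max_{j\in J}W_j$ and $x=nr-t_n$, we have $(x+W)^+\le x+W+W^2/(4x)$. Hence
\[
\E_i[m]\le nr-t_n+\kappa\sqrt n+o(\sqrt n).
\]
In particular $\E_i[\sqrt m]=O(n^{1/3})$. Lemma~\ref{lem:pass} now gives $\E_i[T]\le nr+\kappa\sqrt n+o(\sqrt n)$.

\subsection{Lower Bound on the Sample Size}
We need only consider simulators with $\E_i[T]\le nr+O(\sqrt n)$. By \eqref{eq:path},
\begin{equation}\label{eq:lb}
T\ge nr+\max_{j\in J}(\Delta^j-M_T^j-E_j).
\end{equation}
This gives $\E_i[(nr-T)^+]=O(\sqrt n)$, and hence $\E_i|T-nr|=O(\sqrt n)$. For $t_n=\lfloor nr\rfloor$, orthogonality of martingale increments yields
\[
\E_i\big[(M_T^j-M_{t_n}^j)^2\big]=\mathrm{Var}_i(M_1^j)\,\E_i|T-t_n|=O(\sqrt n).
\]
We may therefore replace $M_T^j$ by $M^j_{t_n}$ in \eqref{eq:lb}, at an expected cost of $O(n^{1/4})$. The simulator provides one particular coupling of $\Delta$ and $M_{t_n}$. Thus \eqref{eq:ot} gives $\E_i[T]\ge nr+\kappa\sqrt n-o(\sqrt n)$.

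\section{Proof of Theorem~\ref{thm:three}}\label{sec:three}
The lower bound is \eqref{eq:wald} applied to $\bQ^n$. For the upper bound, we build an efficient procedure whose output measure lies below $Q_\theta^{\otimes n}$ and misses little mass. We then supply the missing mass exactly, by rejection sampling.

\subsection{Auxiliary Tools}
Compactness and Assumption~\ref{as:smooth} give a constant $c_0>0$ with
\begin{equation}\label{eq:sep}
|P_\theta-P_{\theta'}|\ge c_0|\theta-\theta'|,\qquad D(P_\theta\|P_{\theta'})\ge c_0|\theta-\theta'|^2\qquad(\theta,\theta'\in\Theta).
\end{equation}
The function $\bar r$ is continuous. It is lower semicontinuous by its definition as a supremum. For upper semicontinuity, take distinct points $\theta_m\to\theta$ and $\theta_m'\to\theta'$. If $\theta'\ne\theta$, the ratio in \eqref{eq:r} converges to a value at most $r(\theta)$. If $\theta'=\theta$, its upper limit is at most the top eigenvalue of $I_P(\theta)^{-1}I_Q(\theta)$.

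After an affine change of coordinates, $\Theta$ lies in the open simplex $\{\theta\in(0,1)^d:\sum_l\theta_l<1\}$. A \emph{$\theta$-die} has face probabilities $\theta_1,\ldots,\theta_d$ and $1-\sum_l\theta_l$. For $B\ge1$, call a positive $C^4$ function $a$ on $\Theta$ \emph{$B$-regular} if
\[
|\partial^\alpha a|\le B^{|\alpha|}a\qquad\text{for all }|\alpha|\le4.
\]
Sums, products and reciprocals of a bounded number of $B$-regular functions are $O(B)$-regular. The next lemma is a quantitative Bernoulli factory. Its bound does not deteriorate when $a$ is small.

\begin{lemma}\label{lem:coin}
Let $\Theta$ be a compact convex set with nonempty interior in the open simplex, and let $a\le1/4$ be $B$-regular. A coin of bias exactly $a(\theta)$ can be flipped using, on average, at most $KB^2$ rolls of the $\theta$-die, where $K$ depends only on $\Theta$.
\end{lemma}
\begin{proof}
Let $\Lambda$ be a large integer, chosen below, and let $N\ge\Lambda B^2$. In this proof, $K$ does not depend on $\Lambda$. Let $\bar X_0,\ldots,\bar X_3\in\mathbb R^d$ be the frequency vectors of four independent batches of $N$ rolls. Let $\zeta$ be the projection of $\bar X_0$ onto $\Theta$. Define
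\[
\mathcal T[a]=\sum_{j=0}^3\frac1{j!}\nabla^ja(\zeta)\big[\bar X_1-\zeta,\ldots,\bar X_j-\zeta\big].
\]
Conditioning on $\zeta$ shows that $\E_\theta\mathcal T[p]=p(\theta)$ for every cubic polynomial $p$. Put $\hat a=\mathcal T[a]$ if $\|\bar X_l-\zeta\|_1\le1/(2B)$ for $l=1,2,3$, and $\hat a=0$ otherwise. By regularity, $0\le\hat a\le2\sup a$. We claim that the function $\tilde a(\theta)=\E_\theta[\hat a]$ satisfies
\begin{equation}\label{eq:approx}
|\partial^\alpha(\tilde a-a)|\le K_0\Lambda^{-2}N^{|\alpha|/2}a\qquad(|\alpha|\le4),
\end{equation}
where $K_0$ depends only on $\Theta$.

Fix $\theta_*\in\Theta$, let $p$ be the cubic Taylor polynomial of $a$ at $\theta_*$, and put $\rho=\max_{0\le l\le3}|\bar X_l-\theta_*|$. Then $|\zeta-\theta_*|\le\rho$, and $a\le e^{KB\rho}a(\theta_*)$ on the segment from $\theta_*$ to $\zeta$. Taylor's theorem gives
\[
|\mathcal T[a]-\mathcal T[p]|\le K(B\rho)^4e^{KB\rho}a(\theta_*).
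\]
Truncation occurs only if $B\rho\ge1/K$, and in that case $|\mathcal T[a]|$ obeys the same bound. So the bound also holds for $|\hat a-\mathcal T[p]|$. By Hoeffding's inequality, $\sqrt N\rho$ is uniformly sub-Gaussian under $\theta_*$. The $L^2$ norm of $\hat a-\mathcal T[p]$ under $\theta_*$ is therefore at most $K\Lambda^{-2}a(\theta_*)$.

Let $\mathsf L$ be the likelihood of the $4N$ rolls. The first derivatives of $\log\mathsf L$ are sums of centered bounded variables, and its higher derivatives are $O(N)$. Hence $\partial^\alpha\mathsf L/\mathsf L$ has $L^2$ norm at most $KN^{|\alpha|/2}$. Differentiating $\tilde a(\theta)-p(\theta)=\E_\theta[\hat a-\mathcal T[p]]$ at $\theta_*$ and using the Cauchy--Schwarz inequality, we get
\[
|\partial^\alpha(\tilde a-p)(\theta_*)|\le K\Lambda^{-2}N^{|\alpha|/2}a(\theta_*).
\]
Finally, $\partial^\alpha(a-p)(\theta_*)$ vanishes for $|\alpha|\le3$. For $|\alpha|=4$, its size is at most $B^4a(\theta_*)\le\Lambda^{-2}N^2a(\theta_*)$. This proves \eqref{eq:approx}.

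Put $\delta=2K_0\Lambda^{-2}$, and choose $\Lambda$ so that $18\delta\Lambda\le1/2$. By \eqref{eq:approx}, the remainder $a_1=a-(1-\delta)\tilde a$ lies between $\delta a/2$ and $3\delta a/2$, and it is $3\sqrt N$-regular. We can thus iterate, with $a_0=a$, $N_0=\lceil\Lambda B^2\rceil$ and $N_{m+1}=9\Lambda N_m$. This gives statistics $\hat a_m$, based on $4N_m$ rolls, with
\[
0\le\hat a_m\le\tfrac12(2\delta)^m,\qquad a(\theta)=(1-\delta)\sum_{m\ge0}\E_\theta[\hat a_m].
\]
Choose the index $m$ with probability $\frac12(2\delta)^m$, and output tails with the remaining probability. Given $m$, compute $\hat a_m$ and output heads with probability $2(1-\delta)\hat a_m/(2\delta)^m$. The bias is $a(\theta)$. The expected number of rolls is $2N_0\sum_m(18\delta\Lambda)^m\le4N_0$.
\end{proof}

The lemma lets us roll, at bounded expected cost, any die whose face probabilities are smooth and positive. Choose a face uniformly, flip a coin whose bias is a quarter of that face's probability, and repeat until heads appears.

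Apply this first with the source itself as the given die, on a compact convex subset of the open simplex that contains all the $P_\theta$ in its interior. The map $\theta\mapsto P_\theta$ is an embedding near $\Theta$. Its inverse extends smoothly to a tubular neighborhood and, after interpolation with a constant, to a smooth map into the open simplex of $\mathbb R^d$. So a roll of the $\theta$-die costs $O(1)$ source samples on average. Consequently Lemma~\ref{lem:coin} holds with source samples in place of rolls, and one sample from $Q_\theta$ costs $O(1)$. All these bounds are uniform in $\theta$.

\subsection{Upper Bound on the Sample Size}
We choose parameters in the following order: $\gamma>0$, then $\eps\in(0,1/4)$, then a radius $R\ge1$, and finally $n$ large. Constants $K$ may depend on $\bP,\bQ$ and $\gamma$, but on nothing else.

\emph{Step 1: A pilot estimate.} Take $\lceil\gamma n\rceil$ samples, and let $\vartheta\in\Theta$ minimize the distance from $P_\vartheta$ to their empirical distribution. Put $u=\sqrt n(\theta-\vartheta)$. By \eqref{eq:sep},
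\begin{equation}\label{eq:pilot}
\E_\theta|u|^2\le K.
\end{equation}
For each value of $\vartheta$, we construct a simulator that is exact for all $\theta\in\Theta$ and uses fresh samples. From now on $\vartheta$ is fixed.

\emph{Step 2: The main stage.} Put $c=\bar r(\vartheta)+\gamma$ and take $t=\lceil cn\rceil$ samples $x^t$, with empirical distribution $\hat P$. For a candidate output $y^n$, let $\hat Q$ be its empirical distribution. Drop one coordinate from each probability vector, and let $\Sigma_P$ and $\Sigma_Q$ be the resulting multinomial covariance matrices at $\vartheta$. Define
\begin{align*}
\xi&=\sqrt t\,\Sigma_P^{-1/2}(\hat P-P_\vartheta),&F&=\sqrt c\,\Sigma_P^{-1/2}\nabla P_\vartheta,\\
\eta&=\sqrt n\,\Sigma_Q^{-1/2}(\hat Q-Q_\vartheta),&G&=\Sigma_Q^{-1/2}\nabla Q_\vartheta.
\end{align*}
Then $F^\top F=cI_P(\vartheta)$ and $G^\top G=I_Q(\vartheta)$. The matrix $M=G(F^\top F)^{-1}F^\top$ satisfies $MF=G$ and $\|M\|^2\le\bar r(\vartheta)/c\le1-1/K$.

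Consider the Gaussian model in which $\xi\sim\mathcal N(Fu,I)$ and, given $\xi$, $\eta\sim\mathcal N(M\xi,I-MM^\top)$. In this model $\eta\sim\mathcal N(Gu,I)$, and
\begin{equation}\label{eq:cond}
\xi\mid\eta\ \sim\ \mathcal N\big(Fu+M^\top(\eta-Gu),\,I-M^\top M\big).
\end{equation}
Let $\phi(\xi,\eta)$ be the density of $\mathcal N(M\xi,I-MM^\top)$ with respect to $\mathcal N(0,I)$, evaluated at $\eta$. Let $\chi(\xi,\eta)\in[0,1]$ be a Lipschitz function that equals $1$ on the ball of radius $R$ and vanishes outside the ball of radius $2R$. The main stage outputs $y^n$ with probability
\begin{equation}\label{eq:kernel}
(1-\eps)\,Q_\vartheta^{\otimes n}(y^n)\,\phi(\xi,\eta)\,\chi(\xi,\eta),
\end{equation}
and fails with the remaining probability. By the central limit theorem, the sum of \eqref{eq:kernel} over $y^n$ is at most $1-\eps+o(1)$, uniformly in $\xi$ and $\vartheta$. So the stage is well defined for large $n$.

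\emph{Step 3: The missing mass.} Write the probability that the main stage outputs $y^n$ under $\theta$ as $Q_\theta^{\otimes n}(y^n)(1-w)$, where $w=w_\theta(y^n)\le1$. A change of measure gives
\[
1-w=(1-\eps)\,\E_\vartheta\big[\phi\chi e^{\Psi_n(u)}\big],
\]
where the expectation is over $x^t$ and
\begin{align*}
\Psi_n(u)={}&-tD(P_\vartheta\|P_\theta)+nD(Q_\vartheta\|Q_\theta)\\
&+t\sum_x(\hat P-P_\vartheta)(x)\log\frac{P_\theta(x)}{P_\vartheta(x)}-n\sum_y(\hat Q-Q_\vartheta)(y)\log\frac{Q_\theta(y)}{Q_\vartheta(y)}.
\end{align*}
By the definition of $r$ and \eqref{eq:sep}, the first line is at most $-\gamma c_0|u|^2$ for \emph{every} $\theta\in\Theta$. This is where the supremum in \eqref{eq:r} enters. On the support of $\chi$ we therefore have
\begin{equation}\label{eq:global}
\Psi_n(u)\le KR|u|-|u|^2/K,\qquad|\partial_u^\alpha\Psi_n(u)|\le K(R+|u|)\quad(1\le|\alpha|\le4).
\end{equation}
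For bounded $u$, Taylor's theorem shows that $\Psi_n$ converges uniformly, with four derivatives, to
\[
\Psi(u)=\langle Fu,\xi\rangle-\tfrac12|Fu|^2-\langle Gu,\eta\rangle+\tfrac12|Gu|^2.
\]
This limit also satisfies \eqref{eq:global}. The function $\phi e^{\Psi(u)}$, viewed as a function of $\xi$, is the density of \eqref{eq:cond} with respect to $\mathcal N(0,I)$.

Let $H(u,\eta)$ be the mean of $\chi(\xi,\eta)$ when $\xi$ has the law \eqref{eq:cond}, and put $w_0=\eps+(1-\eps)(1-H)$. We claim that
\begin{equation}\label{eq:conv}
\sup_{\vartheta,\theta\in\Theta}\ \sup_{y^n}\ |\partial_u^\alpha(w-w_0)|\longrightarrow0\qquad(|\alpha|\le4).
\end{equation}
For large $|u|$, both $1-w$ and $1-w_0$ are uniformly small together with their derivatives, by \eqref{eq:global}. For bounded $u$, replace $\Psi_n$ by $\Psi$ and apply the central limit theorem to $\xi$. The test functions involved are uniformly bounded and uniformly Lipschitz, so the convergence is uniform. This proves \eqref{eq:conv}.

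The covariance in \eqref{eq:cond} is at least $I/K$, and the mean is affine in $u$ with bounded slope. Let $V$ be the standardized version of $\xi$ under this law. Differentiating the Gaussian density gives, for $1\le|\alpha|\le4$,
\[
|\partial_u^\alpha H|\le K\,\E\big[(1-\chi)(1+|V|)^{|\alpha|}\big]\le K\big(\log(1/\eps)\big)^{|\alpha|/2}(1-H+\eps).
\]
For the last step, split the expectation at $|V|=K\sqrt{\log(1/\eps)}$. Since $w_0\ge\eps$, \eqref{eq:conv} now shows that, for large $n$ and all $\vartheta$ and $y^n$,
\begin{equation}\label{eq:wreg}
w\ge\eps/2,\qquad\theta\mapsto w_\theta(y^n)\text{ is $K\sqrt{n\log(1/\eps)}$-regular}.
\end{equation}
In particular, the output measure of the main stage lies below $Q_\theta^{\otimes n}$, and the missing mass is $wQ_\theta^{\otimes n}$.

\emph{Step 4: A proposal with heavier tails.} Define
\[
v_\theta(y^n)=\frac1{2|\mathcal Y|}\sum_{b\in\mathcal Y}\sum_{\pm}\prod_{l=1}^n\Big(1\pm\frac{\mathbf 1\{y_l=b\}-Q_\theta(b)}{\sqrt n}\Big).
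\]
Then $v_\theta Q_\theta^{\otimes n}$ is a probability distribution, and it can be sampled at expected cost $Kn$. To do so, choose $b$ and the sign uniformly. For each letter, draw $y$ and $y'$ independently from $Q_\theta$. Keep $y$ with probability $\frac12\big(1\pm(\mathbf 1\{y=b\}-\mathbf 1\{y'=b\})/\sqrt n\big)$, and otherwise keep $y'$.

The logarithm of each product has derivatives of size $O(\sqrt n)$, so $v$ is $K\sqrt n$-regular. The same is true of $\omega(\theta)=1+|u|^2$. Since $\log(1+x)\ge x-x^2$ for $|x|\le1/2$,
\begin{equation}\label{eq:v}
v_\theta(y^n)\ge\frac{\exp(\sqrt n\,\|\hat Q-Q_\theta\|_\infty)}{2e|\mathcal Y|}.
\end{equation}
Also $|\eta|\le K(|u|+\sqrt n\,\|\hat Q-Q_\theta\|_\infty)$. So there is $R_1$, independent of $n$ and $R$, such that $\omega v\ge1/\eps$ whenever $|u|+|\eta|>R_1$.

Now choose $R$ so large that $1-H\le\eps$ whenever $|u|+|\eta|\le R_1$. In that region, $w\le3\eps$ for large $n$, by \eqref{eq:conv}. Outside it, $w\le1\le\eps\omega v$. With $K_1=6e|\mathcal Y|$, \eqref{eq:v} thus gives
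\begin{equation}\label{eq:env}
w\le K_1\eps\,\omega v\qquad\text{for all }\theta\text{ and }y^n.
\end{equation}

\emph{Step 5: Completion.} If the main stage fails, repeat the following round until it succeeds. Draw $y^n$ from $v_\theta Q_\theta^{\otimes n}$, and accept it with probability
\[
a(\theta)=\frac{w_\theta(y^n)}{4K_1\eps\,\omega(\theta)\,v_\theta(y^n)}.
\]
By \eqref{eq:wreg} and \eqref{eq:env}, $a\le1/4$ and $a$ is $K\sqrt{n\log(1/\eps)}$-regular. Lemma~\ref{lem:coin} supplies the coin, and each round has expected cost at most $Kn\log(1/\eps)$.

The accepted sequence has law proportional to $wQ_\theta^{\otimes n}$. The overall output therefore has law exactly $Q_\theta^{\otimes n}$. Let $\pi_\theta=\sum_{y^n}wQ_\theta^{\otimes n}(y^n)$. The main stage fails with probability $\pi_\theta$, and each round succeeds with probability $\pi_\theta/(4K_1\eps\omega)$. The expected number of rounds, counting zero when the main stage succeeds, is thus $4K_1\eps\omega$.

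Averaging over the pilot and using \eqref{eq:pilot}, we obtain
\[
\frac{\E_\theta[T]}n\le\E_\theta[\bar r(\vartheta)]+2\gamma+\frac2n+K\eps\log\frac1\eps .
\]
By \eqref{eq:pilot} and the uniform continuity of $\bar r$, the first term tends to $\bar r(\theta)$ uniformly in $\theta$. Choose $\eps$ so that the last term is at most $\gamma$. Since $\gamma$ is arbitrary, a diagonal choice of the parameters completes the proof.

\section{Conclusion and Future Work}
In the settings studied here, relative entropies determine the exchange rate between experiments under sequential sampling, even when the output law must be exact. For finitely many hypotheses, the absence of a tradeoff in sequential binary testing extends to every decision problem, up to a bounded number of samples.

Several questions remain. For smooth families we have found only the first-order term, and only for finite alphabets with positive probabilities. It is natural to ask for the second-order term, and for a version that allows boundary points of the simplex. One may also let the statistician choose among several sources, where we expect the ratio \eqref{eq:r} to be replaced by an optimization over sampling designs. Finally, our simulators are efficient in samples, but we have not bounded their computational cost.

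\end{document}
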